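\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\UU}{\mathrm U}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\uhr}{\upharpoonright}

\title[Dense $\omega$-bounded subgroups]{Dense $\omega$-bounded subgroups of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove in ZFC that every non-metrizable compact group $G$ contains $|G|$ dense $\w$-bounded subgroups with pairwise nowhere dense intersections. The number of all dense $\w$-bounded subgroups of $G$ equals $2^{|G|}$ if $w(G)^\w=w(G)$, equals $|G|$ if $w(G)=\beth_\w$, and can consistently take either value if $w(G)=\w_1$.
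\end{abstract}

\maketitle

\section{Introduction}

In this note we study the existence and the number of dense $\w$-bounded subgroups in compact groups. Given an infinite cardinal $\lambda$, a subset $H$ of a compact Hausdorff space $X$ is called {\em $\lambda$-bounded} if $H$ contains the closure in $X$ of each set $Y\subset H$ of cardinality $|Y|\le\lambda$. Every $\w$-bounded set is countably compact and hence pseudocompact. In particular, a metrizable compact group has no proper dense $\w$-bounded subgroups. By $\Omega(G)$ we denote the family of all dense $\w$-bounded subgroups of a compact group $G$.

Itzkowitz and Shakhmatov \cite{IS1}, \cite{IS2} proved that $|\Omega(G)|\ge|G|$ for every non-metrizable compact group $G$ which is abelian or connected. They asked whether this estimate can be improved to $|\Omega(G)|=2^{|G|}$, and Comfort and van Mill \cite{CvM} confirmed this for such groups of weight $w(G)=w(G)^\w$. It is also proved in \cite{IS1} that a non-metrizable compact abelian group $G$ has $|G|$ dense pseudocompact subgroups with pairwise nowhere dense intersections.

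For arbitrary compact groups, the known results depend on cardinality assumptions. A non-metrizable compact group has a proper dense countably compact subgroup if $2^{\w_1}>\cc$ (cf.~\cite{IS2}), and $|\Omega(G)|>2^\cc$ if $|G|>2^\cc$, see \cite{CvM}. To the best of our knowledge, it has remained open whether ZFC provides a single proper dense $\w$-bounded (or just countably compact) subgroup in every non-metrizable compact group. Our first theorem solves this problem. Its claim about intersections appears to be new even for abelian groups.

\begin{theorem}\label{main}
For every compact group $G$ and every infinite cardinal $\lambda<w(G)$ there is a family of $|G|$ proper dense $\lambda$-bounded subgroups of $G$ such that the intersection of any two distinct members is nowhere dense in $G$.
\end{theorem}

If $w(G)\le\lambda$, then every subgroup of $G$ has a dense subset of size $\le\lambda$, and so every $\lambda$-bounded subgroup is closed. Therefore Theorem~\ref{main} implies:

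\begin{corollary}
A compact group $G$ has a proper dense $\lambda$-bounded subgroup if and only if $w(G)>\lambda$. In particular, $G$ is metrizable if and only if it has no proper dense countably compact subgroup.
\end{corollary}

Our second theorem extends the result of Comfort and van Mill to all compact groups. It also shows that in general the question of Itzkowitz and Shakhmatov has a negative answer.

\begin{theorem}\label{count}
Let $G$ be a compact group of uncountable weight $\kappa$.
\begin{enumerate}
\item If $\kappa^\w=\kappa$, then $|\Omega(G)|=2^{|G|}$.
\item If $\cf(\kappa)=\w$ and $\nu^\w<\kappa$ for all $\nu<\kappa$, then $|\Omega(G)|=2^{2^{<\kappa}}$. In particular, $|\Omega(G)|=|G|$ if $\kappa$ is a strong limit cardinal of countable cofinality.
\item After adding $\w_3$ Cohen reals to a model of GCH, we have $|\Omega(G)|=|G|$ for every compact group $G$ of weight $\w_1$.
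\end{enumerate}
\end{theorem}

Here $2^{<\kappa}=\sup_{\nu<\kappa}2^\nu$. By (2), the equality $|\Omega(G)|=2^{|G|}$ fails in ZFC for all compact groups of weight $\beth_\w$. For groups of weight $\w_1$ it is independent of ZFC, by (1) under CH and by (3). Under GCH the theorem covers all uncountable weights: $|\Omega(G)|$ equals $2^{|G|}$ if $\cf(w(G))>\w$ and equals $|G|$ otherwise.

The proofs of Theorems~\ref{main} and \ref{count} are given in Sections~\ref{main:pf} and \ref{count:pf}. The classical way to obtain a proper dense $\w$-bounded subgroup is to map $G$ onto a product of uncountably many non-trivial compact groups and to take the preimage of the $\Sigma$-product. Such a preimage is a normal subgroup, so the next example shows that this method cannot work in general.

\begin{example}
Let $\IZ_2$ act on the group $V=\IZ_3^{\w_1}$ by inversion. The non-metrizable compact group $G=V\rtimes\IZ_2$ has no proper dense normal subgroup.
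\end{example}

\begin{proof}
A dense normal subgroup $H$ contains some element $t$ of the open set $G\setminus V$. Then $x^2=xtx^{-1}t^{-1}\in H$ for all $x\in V$. Each element of $V$ is a square in $V$, so $V\cup\{t\}\subset H$ and $H=G$.
\end{proof}

\begin{remark}{\rm
The intersections in Theorem~\ref{main} cannot always be made trivial (cf.~\cite{IS1}). Indeed, a dense subgroup of $\IZ_2^{\w_1}\times\IZ_3$ contains an element $(x,1)$, and hence contains $2(x,1)=(0,2)$.}
\end{remark}

\section{Some auxiliary results}\label{aux}

All groups are Hausdorff and all homomorphisms are continuous. We shall use the following classical facts.
\begin{itemize}
\item Homomorphisms into the unitary groups $\UU(n)$ separate the points of a compact group, see \cite{HM}.
\item Closed subgroups and Hausdorff quotients of compact Lie groups are compact Lie groups. Each Lie group has a neighborhood of the unit that contains no non-trivial subgroup, see \cite{HM}.
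\item A compact Lie group has at most countably many conjugacy classes of closed subgroups, see \cite[\S1.7]{Pal}. In particular, it has at most countably many closed normal subgroups.
\end{itemize}

\begin{lemma}\label{finite}
Let $q:G\to Q$ be a homomorphism from a compact group to a Lie group, and let $(K_i)_{i\in I}$ be closed subgroups of $G$ with $\bigcap_{i\in I}K_i\subset\ker q$. Then $\bigcap_{i\in F}K_i\subset\ker q$ for some finite set $F\subset I$.
\end{lemma}

\begin{proof}
Take an open neighborhood $O\subset Q$ of the unit containing no non-trivial subgroup. By compactness, $\bigcap_{i\in F}K_i\subset q^{-1}(O)$ for some finite $F\subset I$. The image of this intersection is a subgroup contained in $O$, and hence is trivial.
\end{proof}

For the rest of this section $G$ is a compact group of uncountable weight $\kappa$, and $\Theta$ is the set of all uncountable successor cardinals $\theta\le\kappa$.

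The main tool of the paper is the following $\Delta$-system lemma for representations. Its proof is modelled on the pressing down proof of the usual $\Delta$-system lemma. The configuration that it produces is a Lie analogue of the crown-based powers of finite groups from \cite{DL}.

\begin{proposition}\label{delta}
There exist homomorphisms $\varphi_\alpha:G\to\UU(n_\alpha)$, $\alpha<\kappa$, pairwise disjoint sets $C_\theta\subset\theta$ of cardinality $\theta$, and non-trivial compact groups $M_\theta$, $\theta\in\Theta$, such that for all $\theta\in\Theta$ and $\alpha,\beta\in C_\theta$ we have
\begin{enumerate}
\item[(a)] $n_\alpha=n_\beta$ and $M_\theta\subset\UU(n_\alpha)$;
\item[(b)] $\varphi_\alpha(N_\alpha)=M_\theta$, where $N_\alpha=\bigcap_{\gamma<\alpha}\ker\varphi_\gamma$;
\item[(c)] $\varphi_\alpha(g)\varphi_\beta(g)^{-1}\in M_\theta$ for every $g\in G$.
\end{enumerate}
\end{proposition}

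\begin{proof}
We choose the homomorphisms by recursion, starting with $N_0=G$. Suppose that $\alpha<\kappa$ and that $\varphi_\gamma$ has been chosen for all $\gamma<\alpha$. The group $G/N_\alpha$ embeds into $\prod_{\gamma<\alpha}\UU(n_\gamma)$ and so has weight at most $|\alpha|+\w<\kappa$. Thus $N_\alpha$ is non-trivial, and we can pick a homomorphism $\varphi_\alpha:G\to\UU(n_\alpha)$ with $\varphi_\alpha(N_\alpha)\ne\{1\}$.

The set $K_\alpha=N_\alpha\cdot\ker\varphi_\alpha$ is a closed normal subgroup of $G$. The group $G/K_\alpha$ is a Lie group, being a quotient of $\varphi_\alpha(G)$. Since $N_\alpha\subset K_\alpha$, Lemma~\ref{finite} yields a finite set $F_\alpha\subset\alpha$ such that
$$\bigcap_{\gamma\in F_\alpha}\ker\varphi_\gamma\subset K_\alpha.$$

Fix a cardinal $\theta=\mu^+\in\Theta$. Apply Fodor's Lemma to the function $\alpha\mapsto\max(F_\alpha\cup\{0\})$ on the limit ordinals of the interval $(\mu,\theta)$. Each ordinal below $\theta$ has at most $\mu$ finite subsets, so we obtain a set $C_\theta\subset(\mu,\theta)$ of size $\theta$ and a finite set $F$ with $F_\alpha=F$ for all $\alpha\in C_\theta$. The compact Lie group $G/\bigcap_{\gamma\in F}\ker\varphi_\gamma$ has only countably many closed normal subgroups. So, after shrinking $C_\theta$ to a subset of size $\theta$, we may assume that $K_\alpha=K$ and $n_\alpha=n$ do not depend on $\alpha\in C_\theta$.

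Let $q:G\to Q=G/K$ be the quotient homomorphism. For $\alpha\in C_\theta$ consider the closed subgroup
$$\Gamma_\alpha=\{(\varphi_\alpha(g),q(g)):g\in G\}$$
of the compact Lie group $\UU(n)\times Q$. Shrinking $C_\theta$ once more, we may assume that all groups $\Gamma_\alpha$, $\alpha\in C_\theta$, are conjugate to one of them, say $\Gamma$.

Write $\Gamma_\alpha=(u,v)\Gamma(u,v)^{-1}$. Since $\Gamma$ projects onto $Q$, it contains an element of the form $(u',v^{-1})$. For $u_\alpha=uu'$ we then get $\Gamma_\alpha=(u_\alpha,1)\Gamma(u_\alpha,1)^{-1}$. Now replace $\varphi_\alpha$ by $u_\alpha^{-1}\varphi_\alpha(\cdot)u_\alpha$ for each $\alpha\in C_\theta$. This changes no kernel, and hence none of the groups $N_\gamma$ and $K_\gamma$. The intervals $(\mu,\mu^+)$ are pairwise disjoint, so the replacement can be made for all $\theta\in\Theta$ simultaneously. Afterwards $\Gamma_\alpha=\Gamma$ for all $\alpha\in C_\theta$.

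Put $M_\theta=\{u\in\UU(n):(u,1)\in\Gamma\}$. For every $\alpha\in C_\theta$ we have
$$M_\theta=\varphi_\alpha(K)=\varphi_\alpha(N_\alpha\cdot\ker\varphi_\alpha)=\varphi_\alpha(N_\alpha)\ne\{1\},$$
which gives (a) and (b). If $\alpha,\beta\in C_\theta$ and $g\in G$, then both $(\varphi_\alpha(g),q(g))$ and $(\varphi_\beta(g),q(g))$ belong to $\Gamma$. Hence $(\varphi_\alpha(g)\varphi_\beta(g)^{-1},1)\in\Gamma$, which is (c).
\end{proof}

We fix the objects given by Proposition~\ref{delta}. Put $C=\bigcup_{\theta\in\Theta}C_\theta$, and for $\alpha\in C$ let $\theta(\alpha)$ be the unique cardinal with $\alpha\in C_{\theta(\alpha)}$. A function $f:A\to C$ defined on a set $A\subset C$ will be called {\em admissible} if $f(\alpha)<\alpha$ and $f(\alpha)\in C_{\theta(\alpha)}$ for all $\alpha\in A$. By (c), such a function determines a continuous map
$$\delta_f:G\to X_A=\prod_{\alpha\in A}M_{\theta(\alpha)},\qquad \delta_f(g)=\big(\varphi_\alpha(g)\varphi_{f(\alpha)}(g)^{-1}\big)_{\alpha\in A}.$$
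This map need not be a homomorphism.

\begin{lemma}\label{open}
For every admissible function $f:A\to C$ the map $\delta_f$ is surjective and open.
\end{lemma}

\begin{proof}
By (b), the group $\varphi_\alpha(G)$ normalizes $M_{\theta(\alpha)}$. Together with (c), this shows that the formula
$$(g\cdot x)_\alpha=\varphi_\alpha(g)\,x_\alpha\,\varphi_{f(\alpha)}(g)^{-1}$$
defines a continuous action of $G$ on $X_A$. The map $\delta_f$ is the orbit map of the unit $e\in X_A$.

Given a point $x\in X_A$ and ordinals $\alpha_1<\dots<\alpha_k$ in $A$, we show by induction on $k$ that $\delta_f(g)$ agrees with $x$ at $\alpha_1,\dots,\alpha_k$ for some $g\in G$. Suppose that $\delta_f(g)$ agrees with $x$ at $\alpha_j$ for all $j<k$. By (b), there is $h\in N_{\alpha_k}$ such that
$$\varphi_{\alpha_k}(h)=x_{\alpha_k}\cdot\big(\delta_f(g)_{\alpha_k}\big)^{-1}.$$
We have $\varphi_\gamma(h)=1$ for all $\gamma<\alpha_k$. This applies to $\gamma=f(\alpha_k)$ and to $\gamma\in\{\alpha_j,f(\alpha_j)\}$ with $j<k$. Consequently $\delta_f(hg)=h\cdot\delta_f(g)$ agrees with $x$ at all of $\alpha_1,\dots,\alpha_k$.

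So the compact set $\delta_f(G)$ is dense in $X_A$ and thus coincides with $X_A$. Let $D$ be the stabilizer of $e$. Then $\delta_f$ is the composition of the open map $G\to G/D$ with a continuous bijection $G/D\to X_A$ between compact Hausdorff spaces. Therefore $\delta_f$ is open.
\end{proof}

Since $|C_\theta|=\theta$ and $\sup\Theta=\kappa$, there is an admissible function whose domain has size $\kappa$. For example, send every non-minimal element of $C_\theta$ to $\min C_\theta$. So Lemma~\ref{open} gives $|G|\ge 2^\kappa$, and we recover the well-known equality $|G|=2^\kappa$.

For an admissible function $f:A\to C$ and an element $g\in G$ put
$$\supp_f(g)=\{\alpha\in A:\varphi_\alpha(g)\ne\varphi_{f(\alpha)}(g)\}.$$
By an {\em ideal} on $A$ we mean a family of subsets of $A$ which contains all finite subsets and is closed under subsets and finite unions. We allow it to contain $A$. For an ideal $\I$ on $A$ let
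$$H(f,\I)=\{g\in G:\supp_f(g)\in\I\}.$$

\begin{proposition}\label{ideal}
Let $f:A\to C$ be admissible and let $\I$ be an ideal on $A$.
\begin{enumerate}
\item $H(f,\I)$ is a dense subgroup of $G$.
\item If $\I$ is closed under unions of $\lambda$ sets, then $H(f,\I)$ is $\lambda$-bounded.
\item Distinct ideals on $A$ give distinct subgroups.
\end{enumerate}
\end{proposition}

\begin{proof}
For $E\subset A$ the set
$$G_E=\{g\in G:\supp_f(g)\subset E\}=\bigcap_{\alpha\in A\setminus E}\{g\in G:\varphi_\alpha(g)=\varphi_{f(\alpha)}(g)\}$$
is a closed subgroup of $G$. The set $H(f,\I)$ is the union of the directed family $\{G_E:E\in\I\}$, and so is a subgroup. Under the assumption of (2), each of its subsets of size $\le\lambda$ lies in a single compact group $G_E$ with $E\in\I$. This proves (2).

The points of $X_A$ having only finitely many coordinates different from $1$ form a dense set. Its preimage under the open map $\delta_f$ is dense in $G$ and is contained in $H(f,\I)$. This proves (1).

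Finally, $\delta_f$ is surjective and the groups $M_\theta$ are non-trivial. So every subset of $A$ equals $\supp_f(g)$ for some $g\in G$, which implies (3).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{main:pf}

Let $G$ be a compact group of weight $\kappa>\lambda\ge\w$. We keep the notation of Section~\ref{aux}. The set
$$T=\{(\theta,\tau):\theta\in\Theta,\ \theta>\lambda,\ \tau<\theta\}$$
has cardinality $\kappa$, and so has $2^\kappa=|G|$ subsets. With each of them we shall associate a subgroup of $G$.

For every $\theta\in\Theta$ with $\theta>\lambda$, put $b_\theta=\min C_\theta$. Split $C_\theta$ into sets of size $\theta$ indexed by the pairs $(\beta,\tau)\in C_\theta\times\theta$, and remove from the set with index $(\beta,\tau)$ all ordinals $\le\beta$. We obtain pairwise disjoint sets $A_{\beta,\tau}\subset C_\theta\setminus(\beta+1)$ of size $\theta$. Let $A$ be the union of all these sets, taken over all such $\theta$, and let $\I$ be the ideal of subsets of $A$ of size $\le\lambda$.

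Given a set $S\subset T$, define an admissible function $f_S:A\to C$ as follows. For $\beta\in C_\theta$, $\tau<\theta$ and $\alpha\in A_{\beta,\tau}$ put
$$f_S(\alpha)=\begin{cases}\beta&\text{if }(\theta,\tau)\in S,\\ b_\theta&\text{otherwise.}\end{cases}$$
By Proposition~\ref{ideal}, $H_S=H(f_S,\I)$ is a dense $\lambda$-bounded subgroup of $G$.

Take distinct sets $S,S'\subset T$. By symmetry we may assume that there is a pair $(\theta,\tau)\in S\setminus S'$. Let $g\in H_S\cap H_{S'}$ and $\beta\in C_\theta$. Since $|A_{\beta,\tau}|=\theta>\lambda$, some ordinal $\alpha\in A_{\beta,\tau}$ lies outside $\supp_{f_S}(g)\cup\supp_{f_{S'}}(g)$. As $f_S(\alpha)=\beta$ and $f_{S'}(\alpha)=b_\theta$, we get
$$\varphi_\beta(g)=\varphi_\alpha(g)=\varphi_{b_\theta}(g).$$
Thus $H_S\cap H_{S'}$ is contained in the closed subgroup
$$Z_\theta=\{g\in G:\varphi_\beta(g)=\varphi_{b_\theta}(g)\text{ for all }\beta\in C_\theta\}.$$

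Let $f$ be the admissible function on $B=C_\theta\setminus\{b_\theta\}$ with constant value $b_\theta$. Then $Z_\theta=\delta_f^{-1}(e)$. The map $\delta_f$ is open, and the infinite power $X_B$ of the non-trivial group $M_\theta$ has no isolated points. Hence $Z_\theta$ is nowhere dense in $G$, and so is $H_S\cap H_{S'}$.

Since both $H_S$ and $H_{S'}$ are dense, it follows that they are distinct and that neither of them equals $G$. Therefore $\{H_S:S\subset T\}$ is the required family. \qed

\section{Proof of Theorem~\ref{count}}\label{count:pf}

Denote by $s(\kappa)$ the number of $\sigma$-ideals on $\kappa$, that is, of ideals closed under countable unions. Denote by $b(\kappa)$ the number of $\w$-bounded subsets of the Cantor cube $\{0,1\}^\kappa$.

\begin{lemma}\label{bounds}
Every compact group $G$ of uncountable weight $\kappa$ satisfies
$$\max\{|G|,s(\kappa)\}\le|\Omega(G)|\le\min\{2^{|G|},b(\kappa)\}.$$
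\end{lemma}

\begin{proof}
The lower bounds follow from Theorem~\ref{main} and from Proposition~\ref{ideal}, applied to an admissible function with domain of size $\kappa$. The bound $2^{|G|}$ is trivial. Like every compact Hausdorff space of weight $\kappa$, the group $G$ is the image of a closed subset of $\{0,1\}^\kappa$ under a continuous map $\pi$, see \cite[3.2.2]{Eng}. The assignment $H\mapsto\pi^{-1}(H)$ is injective and sends $\w$-bounded sets to $\w$-bounded sets. So $|\Omega(G)|\le b(\kappa)$.
\end{proof}

The next lemma is a known consequence of the Hausdorff-type construction of $\sigma$-independent families, cf.~\cite{EK}. We recall the argument.

\begin{lemma}\label{sigma}
If $\nu$ is an infinite cardinal with $\nu^\w=\nu$, then $s(\nu)=2^{2^\nu}$.
\end{lemma}

\begin{proof}
Let $P$ be the set of all triples $(E,D,i)$ such that $D\subset E\subset\nu$, the set $E$ is countable, and $i<\w_1$. Then $|P|=\nu$. For $Y\subset\nu$ put
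$$B_Y=\{(E,D,i)\in P:Y\cap E=D\}.$$
If $Y$ differs from each of the sets $Y_n\subset\nu$, $n\in\w$, then there is a countable set $E$ with $Y\cap E\ne Y_n\cap E$ for all $n$. Then $B_Y\setminus\bigcup_{n}B_{Y_n}$ contains the uncountably many triples $(E,Y\cap E,i)$, $i<\w_1$. So $B_Y$ does not belong to the $\sigma$-ideal generated by the singletons and the sets $B_{Y'}$ with $Y'\ne Y$. It follows that for distinct families $\mathcal Y\subset\mathcal P(\nu)$ the sets $B_Y$, $Y\in\mathcal Y$, together with the singletons generate distinct $\sigma$-ideals on $P$.
\end{proof}

Since $|G|=2^\kappa$, Lemmas~\ref{bounds} and \ref{sigma} prove item (1). Item (2) follows from Lemma~\ref{bounds} and the next statement. For its last claim, note that $2^{<\kappa}=\kappa$ if $\kappa$ is a strong limit cardinal.

\begin{lemma}
If $\kappa>\w=\cf(\kappa)$ and $\nu^\w<\kappa$ for all $\nu<\kappa$, then $b(\kappa)\le 2^{2^{<\kappa}}\le s(\kappa)$.
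\end{lemma}

\begin{proof}
Choose an increasing sequence of infinite cardinals $\nu_n=\nu_n^\w<\kappa$ with supremum $\kappa$, and split $\kappa$ into sets $A_n$ of size $\nu_n$. Any $\sigma$-ideals $\I_n$ on the sets $A_n$ determine the $\sigma$-ideal
$$\{E\subset\kappa:E\cap A_n\in\I_n\text{ for all }n\},$$
from which they can be recovered. By Lemma~\ref{sigma},
$$s(\kappa)\ge\prod_{n\in\w}2^{2^{\nu_n}}=2^{\sum_n2^{\nu_n}}=2^{2^{<\kappa}}.$$

For distinct points $x,y\in\{0,1\}^\kappa$ put $d(x,y)=2^{-n}$, where $n$ is the least number with $x\uhr\nu_n\ne y\uhr\nu_n$. The topology of the metric $d$ has a base of size $\sum_n2^{\nu_n}=2^{<\kappa}$, so there are at most $2^{2^{<\kappa}}$ sets that are $d$-closed. Every $d$-convergent sequence converges to the same limit in the product topology. Hence each $\w$-bounded subset of $\{0,1\}^\kappa$ is $d$-closed, and $b(\kappa)\le2^{2^{<\kappa}}$.
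\end{proof}

For item (3) we assume GCH and force with the poset $\mathrm{Fn}(\w_3,2)$ of finite partial functions from $\w_3$ to $\{0,1\}$. This forcing is ccc, and $2^\w=2^{\w_1}=2^{\w_2}=\w_3$ in the extension, see \cite[Chapter~VII]{Kun}. The following lemma is proved by a standard isomorphism of names argument.

\begin{lemma}\label{cohen}
In the extension, for every sequence $(x_\xi)_{\xi<\w_3}$ in $\{0,1\}^{\w_1}$ there are ordinals $\xi_0<\xi_1<\dots<\xi_\w<\w_3$ such that $x_{\xi_\w}$ belongs to the closure of $\{x_{\xi_n}:n\in\w\}$.
\end{lemma}

\begin{proof}
Work in the ground model, and fix names $\dot x_\xi$, $\xi<\w_3$, for points of $\{0,1\}^{\w_1}$. For each $i<\w_1$ choose a countable antichain $W_{\xi,i}$ such that $\dot x_\xi(i)=1$ holds exactly when the generic filter meets $W_{\xi,i}$. The union $J_\xi$ of the domains of all conditions in $\bigcup_{i<\w_1}W_{\xi,i}$ has size at most $\w_1$.

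Since $\w_2^{\w_1}=\w_2$, the $\Delta$-system lemma \cite[II.1.6]{Kun} gives a set $\Xi\subset\w_3$ of size $\w_3$ and a set $R$ such that $J_\xi\cap J_\eta=R$ for all distinct $\xi,\eta\in\Xi$. Up to bijections of $J_\xi$ fixing $R$ pointwise, there are at most $\w_1^{\w_1}=\w_2$ possibilities for the sequence $(W_{\xi,i})_{i<\w_1}$. So we can find ordinals $\xi_0<\xi_1<\dots<\xi_\w$ in $\Xi$ and bijections $\pi_n:J_{\xi_\w}\to J_{\xi_n}$ which fix $R$ pointwise and carry $W_{\xi_\w,i}$ onto $W_{\xi_n,i}$ for every $i<\w_1$.

Suppose that a condition $r$ forces $s\subset\dot x_{\xi_\w}$, where $s$ is a finite partial function from $\w_1$ to $\{0,1\}$. The restriction $r'=r\uhr J_{\xi_\w}$ forces the same, and hence $\pi_n(r')$ forces $s\subset\dot x_{\xi_n}$ for every $n$. The sets $J_{\xi_n}\setminus R$ are pairwise disjoint, so one of them misses the domain of $r$. For the corresponding $n$, the union $r\cup\pi_n(r')$ is a condition which extends $r$ and forces $s\subset\dot x_{\xi_n}$. Thus no condition can force that some basic neighborhood of $\dot x_{\xi_\w}$ misses all the points $\dot x_{\xi_n}$.
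\end{proof}

Now work in the extension. For $Y\subset\{0,1\}^{\w_1}$ let $[Y]$ be the union of the closures of all countable subsets of $Y$. If $H\subset\{0,1\}^{\w_1}$ is $\w$-bounded, then $[Y]\subset H$ for all $Y\subset H$. Moreover, $H=[Y]$ for some $Y\subset H$ of size $\le\w_2$. Otherwise we could recursively choose points
$$x_\xi\in H\setminus[\{x_\eta:\eta<\xi\}],\qquad \xi<\w_3,$$
contrary to Lemma~\ref{cohen}. Consequently,
$$b(\w_1)\le(2^{\w_1})^{\w_2}=2^{\w_2}=\w_3.$$
Every compact group $G$ of weight $\w_1$ has cardinality $2^{\w_1}=\w_3$, and Lemma~\ref{bounds} yields $|\Omega(G)|=|G|$. \qed

\end{document}
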